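\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Gross-Pitaevskii travelling waves near KP-I lumps]{A short construction of Gross-Pitaevskii travelling waves from KP-I lumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $q$ is a nondegenerate lump of the KP-I equation. Liu, Wang, Wei and Yang showed that for small $\e>0$ the planar Gross-Pitaevskii equation has a travelling wave of speed $\sqrt2-\e^2$ and profile
$$1+i\e q(\e x,\e^2y)+O(\e^2).$$
We give a short proof of this theorem. With the modulus and the gradient of the phase as unknowns, the equation becomes $U+M_\e N_\e(U)=0$, where $N_\e$ is a polynomial and $M_\e$ is a Fourier multiplier whose symbol converges uniformly as $\e\to0$. One contraction in $H^2(\R^2)$ then gives the solution. The proof needs no pointwise estimates of Green functions, no weights, no splitting of frequencies and no symmetry of $q$.
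\end{abstract}
\maketitle

\section{Introduction and the main result}

We consider the GP (Gross-Pitaevskii) equation
\begin{equation}\label{GP}
i\p_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0\quad\text{in }\R^2,
\end{equation}
whose conserved energy is
\[
E(\Psi)=\int_{\R^2}\Big(\frac12|\nabla\Psi|^2+\frac14(|\Psi|^2-1)^2\Big).
\]
A travelling wave of speed $c\ge0$ is a solution $\Psi=\Phi(x-ct,y)$. The equation for its profile is
\begin{equation}\label{TW}
ic\,\p_x\Phi=\Delta\Phi+(1-|\Phi|^2)\Phi\quad\text{in }\R^2.
\end{equation}

For $c\ge\sqrt2$, Gravejat \cite{Gr1,Gr2} showed that all finite energy solutions of \eqref{TW} are constant. For $0<c<\sqrt2$, Jones and Roberts \cite{JR} found a branch of nonconstant solutions by formal and numerical computations. Variational methods have since given existence for small speeds \cite{BS}, for prescribed momentum \cite{BGS2}, for almost every subsonic speed \cite{BR} and, in a recent preprint, for every subsonic speed \cite{GLQW}.

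Near the sound speed $\sqrt2$ the waves are described, in the variables $(\e x,\e^2y)$, by the KP-I (Kadomtsev-Petviashvili-I) equation
\begin{equation}\label{KP}
Lq=3\sqrt2\,\p_x\big((\p_xq)^2\big),\qquad L:=\p_x^4-2\sqrt2\,\p_x^2-2\p_y^2 .
\end{equation}
Convergence of minimizing waves to ground states of \eqref{KP} was proved by B\'ethuel, Gravejat and Saut \cite{BGS} and by Chiron and Mari\c{s} \cite{CM}. In the opposite direction, Liu, Wang, Wei and Yang \cite{LWWY} started from a given solution of \eqref{KP} and constructed a wave near it. The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LWWY}}]\label{main}
For every nondegenerate lump $q$ of \eqref{KP} there are $\e_0,C>0$ with the following property. If $0<\e<\e_0$, then \eqref{TW} with $c=\sqrt2-\e^2$ has a smooth finite energy solution $\Phi_\e$, tending to $1$ at infinity, such that
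\[
\big|\Phi_\e(x,y)-1-i\e q(\e x,\e^2y)\big|\le C\e^2\quad\text{for all }(x,y)\in\R^2.
\]
\end{theorem}

\begin{remark}\label{defs}
A \emph{lump} is a nonzero, smooth, localized, real rational solution of \eqref{KP}. We do not use rationality, and of the localization we use only that
\begin{equation}\label{loc}
q\to0\ \text{ at infinity},\qquad \p_xq\in L^2(\R^2)\cap L^\infty(\R^2).
\end{equation}
(In fact any algebraic decay of $\p_xq$ implies $|\p_xq|\le C(1+x^2+y^2)^{-1}$; see \cite{LWY1}.) The lump is \emph{nondegenerate} if every decaying solution of
\begin{equation}\label{LKP}
L\psi=6\sqrt2\,\p_x(\p_xq\,\p_x\psi)
\end{equation}
is a linear combination of $\p_xq$ and $\p_yq$. We need this only for those $\psi$ which tend to $0$ at infinity and satisfy $\nabla\psi\in H^j(\R^2)$ for all $j$.

The basic example is
\[
q_0=-\frac{2\sqrt2\,x}{x^2+\sqrt2\,y^2+\frac{3}{2\sqrt2}}.
\]
Here $\p_xq_0=-2Q(2^{3/4}x,2y)$ with $Q=2\p_x^2\log(x^2+y^2+3)$. Liu and Wei \cite{LW} proved that a smooth solution of $\p_x^2(\p_x^2w-w+6Qw)=\p_y^2w$ which tends to $0$ at infinity is a linear combination of $\p_xQ$ and $\p_yQ$. Applied to $\p_x\psi$ after rescaling, this shows that $q_0$ is nondegenerate.
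\end{remark}

Let us explain why the proof can be short. The unknowns in \cite{LWWY} are the real and imaginary parts of $\Phi$. The imaginary part is not square integrable, and it enters the nonlinearity undifferentiated. It is controlled there through pointwise estimates for the Green function of an anisotropic fourth order operator, a weighted norm with twenty terms, and two nested fixed point arguments. The details are written for $q_0$, using its parity and its Morse index.

We use instead the modulus and the \emph{gradient} of the phase. Both lie in the algebra $H^2(\R^2)$, and the nonlinearity is a polynomial in them which contains no derivatives. We invert the constant coefficient part of the whole system at once. The main point is that the resulting matrix symbol is within $C\e$ of its limit at \emph{all} frequencies (Lemma \ref{symbol}). The transonic limit is therefore a regular perturbation problem in $H^2$. Moreover the matrix is symmetric and the nonlinearity is a gradient, so an integration by parts takes care of the translations. Besides elementary facts on Sobolev spaces, we use only the Fredholm alternative and the contraction principle.

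The ingredients have precedents. Polar variables and the symbol $D_\e$ below are used to study given travelling waves in \cite{Gr3,BGS,CM}, and the convolution form of KP-I is used in \cite{dBS}. Treating a long wave limit by norm convergence of multipliers and the implicit function theorem is the method of Friesecke and Pego \cite{FP}; see also \cite{SW}. Ehrnstr\"om and Groves \cite{EG} apply it to symmetric lumps for the full-dispersion KP equation, after first reducing to a low frequency cone. Related results for water waves are in \cite{GW,GLLWY}. Removing Lagrange multipliers by an invariance is a classical device; compare \cite{Da}. For \eqref{TW} itself, the closest work besides \cite{LWWY} is that of Chiron \cite{Ch}, who constructs a smooth branch of waves from the standard lump by a fixed point argument, for general Schr\"odinger equations and the Euler-Korteweg system. We do not treat those extensions. Nor do we reprove the weighted bounds which serve as a tool in \cite{LWWY}. For fixed $\e$, the decay of $\Phi_\e$ is given by \cite{Gr3}.

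Section \ref{s2} rewrites \eqref{TW} as a fixed point equation, and Section \ref{s3} estimates its multipliers. Section \ref{s4} treats the linearization at the lump. Theorem \ref{main} is proved in Section \ref{s5}.

\medskip
\begin{center}{\bf Notation}\end{center}

From now on $0\le\e\le1$ and $c=\sqrt2-\e^2$. Constants $C$ may depend on $q$ but not on $\e$. We write $\|\cdot\|$ for the $H^2(\R^2)$ norm and the corresponding operator norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and $X=H^2(\R^2;\R^3)$. For $\tau\in\R^2$ we put $\p_\tau=\tau\cdot\nabla$. The Fourier variable is $\xi=(\xi_1,\xi_2)$. A Fourier multiplier and its symbol are denoted by the same letter.

\section{KP-I as the limit of GP in polar variables}\label{s2}

For $\Phi=\rho e^{i\theta}$ with $\rho>0$, equation \eqref{TW} is equivalent to
\begin{equation}\label{polar}
c\rho\,\p_x\theta=-\Delta\rho+\rho|\nabla\theta|^2+\rho^3-\rho,\qquad
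c\rho\,\p_x\rho=\nabla\cdot(\rho^2\nabla\theta).
\end{equation}
For $\e>0$ we set
\begin{equation}\label{ansatz}
\rho(x,y)=1+\e^2n(\e x,\e^2y),\qquad\theta(x,y)=\e\phi(\e x,\e^2y),
\end{equation}
and call the new variables $(x,y)$ again. Let $\nabla_\e=(\p_x,\e\p_y)$, $\Delta_\e=\nabla_\e\cdot\nabla_\e$ and $v=(v_1,v_2)=\nabla_\e\phi$. After division by $\e^2$ and $\e^3$ respectively, the equations \eqref{polar} become
\begin{equation}\label{system}
(2-\e^2\Delta_\e)n-c\,\p_x\phi=-\e^2f,\qquad
c\,\p_xn-\Delta_\e\phi=\e^2\nabla_\e\cdot g,
\end{equation}
where
\[
f=3n^2+|v|^2-cnv_1+\e^2(n^3+n|v|^2),\qquad
g=(2n+\e^2n^2)v-\tfrac c2(n^2,0).
\]
Put $U=(n,v_1,v_2)$. Then $(f,g)=N_\e(U)$, where $N_\e\colon\R^3\to\R^3$ is the gradient of the polynomial
\[
P_\e(n,v)=n^3+n|v|^2-\tfrac c2n^2v_1+\e^2\big(\tfrac14n^4+\tfrac12n^2|v|^2\big).
\]

Write $k=(\xi_1,\e\xi_2)^T$ and $a=2+\e^2|k|^2$. The Fourier transform of \eqref{system} is
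\begin{equation}\label{fourier}
a\hat n-ic\xi_1\hat\phi=-\e^2\hat f,\qquad
ic\xi_1\hat n+|k|^2\hat\phi=i\e^2k\cdot\hat g .
\end{equation}
Since $2-c^2=\e^2(2\sqrt2-\e^2)$, its determinant is $a|k|^2-c^2\xi_1^2=\e^2D_\e$, where
\[
D_\e=|k|^4+(2\sqrt2-\e^2)\xi_1^2+2\xi_2^2 .
\]
By Cramer's rule, for $\xi\ne0$ the equations \eqref{fourier} and $\hat v=ik\hat\phi$ are equivalent to the Fourier transforms of
\begin{equation}\label{fixed}
F_\e(U):=U+M_\e N_\e(U)=0,\qquad\phi=K_\e N_\e(U),
\end{equation}
where the $3\times3$ matrix $M_\e$ and the row vector $K_\e$ are
\[
M_\e=\frac1{D_\e}\begin{pmatrix}|k|^2&c\xi_1k^T\\ c\xi_1k&a\,kk^T\end{pmatrix},\qquad
K_\e=\frac i{D_\e}\begin{pmatrix}c\xi_1&a\,k^T\end{pmatrix}.
\]
The symbol $M_\e$ is real, even and symmetric, and $K_\e$ is imaginary and odd. In particular both multipliers preserve real functions. The first equation in \eqref{fixed} involves only $U$, and it is the one we shall solve.

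These formulas also make sense at $\e=0$, where $D_0$ is the symbol of $L$. With $\ee=(1,\sqrt2,0)^T$ and $m=\xi_1^2/D_0$ we have
\begin{equation}\label{limit}
M_0=m\,\ee\ee^T,\qquad K_0=\frac{i\sqrt2\,\xi_1}{D_0}\,\ee^T .
\end{equation}
Moreover $P_0(s\ee)=2s^3$ for $s\in\R$, and differentiation in $s$ gives
\begin{equation}\label{cubic}
\ee\cdot N_0(s\ee)=6s^2,\qquad\ee\cdot N_0'(s\ee)\ee=12s .
\end{equation}
Thus $F_0(U)=0$ means that $U=n\ee$ and $n=-6m[n^2]$, where the brackets indicate the action of the multiplier. This is the convolution form of \eqref{KP} for $n=\p_xq/\sqrt2$.

\section{The Fourier multipliers}\label{s3}

\begin{lemma}\label{symbol}
For $\xi\neq0$ and $0<\e\le1$,
\[
(1+|\xi|)|M_0|+|\xi||K_0|\le C,\qquad|M_\e-M_0|+|\xi||K_\e-K_0|\le C\e .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{limit} and $D_0\ge\xi_1^4+|\xi|^2\ge\max\{|\xi|^2,2\xi_1^2|\xi|\}$. For the second we use
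\[
\max\{|\xi_1|,\e|\xi|\}\le|k|\le|\xi|,\qquad D_\e\ge|k|^4+|\xi|^2\ge|k|^2(1+|k|^2).
\]
From $D_\e-D_0=\e^2\big(\xi_2^2(\xi_1^2+|k|^2)-\xi_1^2\big)$ we get $|D_\e-D_0|\le\e^2(1+|k|^2)D_0$. Hence
\begin{equation}\label{key}
\Big|\frac1{D_\e}-\frac1{D_0}\Big|\le\frac{\e^2}{|k|^2}.
\end{equation}
Let $S_\e$ be either $M_\e$ or $|\xi|K_\e$. The quantities $c$, $k$ and $a$ differ from their values at $\e=0$ by at most $\e^2$, $\e|\xi|$ and $\e^2|k|^2$. So in both cases the numerators satisfy
\begin{gather*}
|D_\e S_\e-D_0S_0|\le C\big(\e|\xi|^2+\e^2|\xi||k|^3\big)\le C\e D_\e,\\
|D_0S_0|\le C|\xi_1||\xi|\le C|k|^2/\e .
\end{gather*}
Together with \eqref{key}, this gives
\[
|S_\e-S_0|\le\frac{|D_\e S_\e-D_0S_0|}{D_\e}+|D_0S_0|\,\Big|\frac1{D_\e}-\frac1{D_0}\Big|\le C\e.\qedhere
\]
\end{proof}

The singularity of $K_\e$ at $\xi=0$ does no harm, because we apply $K_\e$ only to products. If $u,w\in H^2$, then $\hat u,\hat w\in L^1\cap L^2$, so $\hat u*\hat w\in L^1\cap L^\infty$ by Young's inequality. As $|\xi|^{-1}$ is integrable on the unit disc and $H^2$ is an algebra, we obtain
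\begin{equation}\label{product}
\|uw\|+\int_{\R^2}\frac{|\widehat{uw}(\xi)|}{|\xi|}\,d\xi\le C\|u\|\|w\| .
\end{equation}

\begin{lemma}\label{maps}
The map $F_\e\colon X\to X$ is smooth. For $U\in X$, the function $K_\e N_\e(U)$ has an integrable Fourier transform, and hence is continuous and tends to $0$ at infinity. If $\|U\|,\|V\|\le R$, then each of
\begin{gather*}
\|N_\e(U)-N_0(V)\|,\qquad\|F_\e(U)-F_0(V)\|,\qquad\|F_\e'(U)-F_0'(V)\|,\\
\|K_\e N_\e(U)-K_0N_0(V)\|_{L^\infty}
\end{gather*}
is at most $C_R(\e+\|U-V\|)$.
\end{lemma}

\begin{proof}
The polynomial $N_\e$ has only quadratic and cubic terms, and its coefficients differ from those of $N_0$ by $O(\e^2)$. By Lemma \ref{symbol} and Plancherel's theorem, $\|M_0\|\le C$ and $\|M_\e-M_0\|\le C\e$. Since $H^2$ is an algebra, the assertions about $N_\e$, $F_\e$ and $F_\e'$ follow.

Each component of $N_\e(U)$ is a sum of a fixed number of products $uw$ with $\|u\|\|w\|\le C_R$. Each component of $N_\e(U)-N_0(V)$ is such a sum with $\|u\|\|w\|\le C_R(\e+\|U-V\|)$. By Lemma \ref{symbol} and \eqref{product}, the Fourier transform of $K_\e N_\e(U)$ is integrable, and that of
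\[
K_\e N_\e(U)-K_0N_0(V)=(K_\e-K_0)N_\e(U)+K_0\big(N_\e(U)-N_0(V)\big)
\]
has $L^1$ norm at most $C_R(\e+\|U-V\|)$.
\end{proof}

\section{The linearized operator at the lump}\label{s4}

Fix a nondegenerate lump $q$, and put $n_0=\p_xq/\sqrt2$ and $U_0=n_0\ee$. We have $U_0\ne0$, because $q$ is nonzero and tends to $0$ at infinity. By Lemma \ref{symbol}, the multipliers $m$ and $M_0$ are bounded from $H^j$ to $H^{j+1}$ for every $j$.

\begin{lemma}\label{lump}
We have $n_0\in H^j$ for all $j$, $F_0(U_0)=0$ and $K_0N_0(U_0)=q$.
\end{lemma}

\begin{proof}
Differentiating \eqref{KP} in $x$ gives $Ln_0=6\p_x^2(n_0^2)$. By \eqref{loc}, both $n_0$ and $n_0^2$ are in $L^2$, so taking Fourier transforms yields $n_0=-6m[n_0^2]$. Since $H^j\cap L^\infty$ is an algebra, induction gives $n_0\in H^j$ for all $j$. By \eqref{limit} and \eqref{cubic}, $F_0(U_0)=0$ and
\[
\p_xK_0N_0(U_0)=-6\sqrt2\,m[n_0^2]=\p_xq .
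\]
Both $K_0N_0(U_0)$ and $q$ tend to $0$ at infinity, so they coincide.
\end{proof}

Let $B=N_0'(U_0)$. This is a symmetric matrix whose entries are constant multiples of $n_0$, and $F_0'(U_0)=I+M_0B$. Let
\[
\mathcal Z=\{\p_\tau U_0:\tau\in\R^2\}\subset X,
\]
and let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal Z$.

\begin{proposition}\label{linear}
The kernel of $I+M_0B$ in $X$ is $\mathcal Z$, and $A:=I+M_0B+B\Pi$ is an isomorphism of $X$.
\end{proposition}

\begin{proof}
Applying $\p_\tau$ to $F_0(U_0)=0$ shows that $\mathcal Z$ lies in the kernel. Conversely, let $W\in X$ satisfy $W=-M_0BW$. By \eqref{limit} and \eqref{cubic}, $W=w\ee$ with $w=-12m[n_0w]$, and so $w\in H^j$ for all $j$. Put $\psi=K_0BW$, that is,
\[
\hat\psi=12\sqrt2\,\frac{i\xi_1}{D_0}\,\widehat{n_0w}.
\]
Since $|\xi||K_0|\le C$, we have $\nabla\psi\in H^j$ for all $j$. By \eqref{product}, $\hat\psi\in L^1$, so $\psi\to0$ at infinity. Furthermore
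\[
\p_x\psi=\sqrt2\,w,\qquad L\psi=12\sqrt2\,\p_x(n_0w)=6\sqrt2\,\p_x(\p_xq\,\p_x\psi).
\]
Nondegeneracy gives $\psi=\p_\tau q$ for some $\tau$. Hence $w=\p_\tau n_0$ and $W\in\mathcal Z$.

As $n_0$ and $\nabla n_0$ are bounded and tend to $0$ at infinity, Rellich's theorem shows that $B\colon H^2\to H^1$ is compact. So $M_0B$ is compact on $X$, while $B\Pi$ has finite rank. By the Fredholm alternative it remains to show that $A$ is injective. Suppose that $AW=0$, and let $Z=\Pi W$. Since $M_0$ and $B$ are symmetric in $L^2$,
\[
0=\langle AW,BZ\rangle=\langle BW,Z+M_0BZ\rangle+\|BZ\|_{L^2}^2=\|BZ\|_{L^2}^2 .
\]
Thus $BZ=0$, and so $(I+M_0B)W=0$. By the first part $W\in\mathcal Z$, and therefore $W=Z=-M_0BZ=0$.
\end{proof}

\section{The nonlinear problem and proof of Theorem \ref{main}}\label{s5}

Translation invariance enters through the following identity.

\begin{lemma}\label{noether}
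For all $U\in X$ and $\tau\in\R^2$ we have $\langle F_\e(U),\p_\tau N_\e(U)\rangle=0$.
\end{lemma}

\begin{proof}
Let $h=N_\e(U)\in X$. Since $P_\e(U)\in W^{1,1}(\R^2)$,
\[
\langle U,\p_\tau h\rangle=-\langle\p_\tau U,h\rangle=-\int_{\R^2}\p_\tau\big(P_\e(U)\big)=0 .
\]
Also $\langle M_\e h,\p_\tau h\rangle=0$, because $M_\e$ is symmetric and commutes with the antisymmetric operator $\p_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. We solve $F_\e(U)=0$ modulo $B\mathcal Z$.} Define
\[
T(U)=U-A^{-1}\big(F_\e(U)+B\Pi(U-U_0)\big),
\]
so that $T'(U)=A^{-1}\big(F_0'(U_0)-F_\e'(U)\big)$. By Lemmas \ref{maps} and \ref{lump} there is $C_0$, independent of $\e$, such that
\[
\|T(U_0)-U_0\|\le C_0\e,\qquad\|T'(U)\|\le C_0(\e+\|U-U_0\|)\quad\text{if }\|U-U_0\|\le1 .
\]
For small $\e$, the map $T$ therefore has Lipschitz constant at most $\frac12$ on the ball $\|U-U_0\|\le2C_0\e$, and sends this ball into itself. Its fixed point $U_\e$ satisfies $F_\e(U_\e)\in B\mathcal Z$. Thus, for some $\tau=\tau(\e)\in\R^2$,
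\begin{equation}\label{projected}
\|U_\e-U_0\|\le2C_0\e,\qquad F_\e(U_\e)=B\p_\tau U_0=\p_\tau N_0(U_0).
\end{equation}

\emph{Step 2. We show that $\tau=0$.} Put $h_\e=N_\e(U_\e)$ and $h_0=N_0(U_0)$. By \eqref{projected} and Lemma \ref{noether}, $\p_\tau h_0$ is orthogonal to $\p_\tau h_\e$ in $L^2$. With Lemma \ref{maps} this gives
\[
\|\p_\tau h_0\|_{L^2}\le\|\p_\tau(h_0-h_\e)\|_{L^2}\le C\e|\tau| .
\]
On the other hand $h_0\ne0$, because $M_0h_0=-U_0\neq0$. So the quadratic form $\tau\mapsto\int(\tau\cdot\xi)^2|\hat h_0|^2\,d\xi$ is positive definite, and $\|\p_\tau h_0\|_{L^2}\ge|\tau|/C$. For small $\e$ it follows that $\tau=0$, and hence $F_\e(U_\e)=0$.

\emph{Step 3. We return to GP.} Write $U_\e=(n,v)$ and set $\phi=K_\e N_\e(U_\e)$, so that \eqref{fixed} holds. Then $v=\nabla_\e\phi$ and \eqref{system} holds. Define $\rho,\theta$ by \eqref{ansatz}, and let $\Phi_\e=\rho e^{i\theta}$. Since $\|n\|_{L^\infty}\le C$, we have $\rho\ge\frac12$ for small $\e$. Both $\rho$ and $\theta$ are in $H^2_{\rm loc}$, so the computation leading from \eqref{TW} to \eqref{system} is valid almost everywhere and can be reversed. Thus $\Phi_\e$ is a bounded $H^2_{\rm loc}$ solution of \eqref{TW}, and it is smooth by elliptic regularity. Its energy is finite because $\rho$ is bounded and $\rho-1$, $\nabla\rho$, $\nabla\theta$ are in $L^2$. It tends to $1$ at infinity because $n$ and $\phi$ tend to $0$.

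Finally, Lemmas \ref{maps} and \ref{lump} together with \eqref{projected} give $\|\phi-q\|_{L^\infty}\le C\e$. With $n,\phi,q$ evaluated at $(\e x,\e^2y)$, we conclude that
\[
|\Phi_\e(x,y)-1-i\e q|\le\e^2|n|+|e^{i\e\phi}-1-i\e\phi|+\e|\phi-q|\le C\e^2 .\qedhere
\]
\end{proof}

\begin{remark}
The proof also covers lumps that are nondegenerate only within a symmetry class, such as the symmetric lump of degree six in \cite{LWY2}. Suppose that $q$ is odd in $x$ and even in $y$, and that \eqref{LKP} has no nonzero decaying solution with these parities. Replace $X$ by the closed subspace in which $n$ and $v_1$ are even in each variable and $v_2$ is odd in each variable. Both $N_\e$ and $M_\e$ preserve this subspace. The function $\psi$ in Proposition \ref{linear} is now odd in $x$ and even in $y$, so it vanishes, and $I+M_0B$ is itself invertible. Steps 1 and 3 apply with $\Pi=0$, and Step 2 is not needed.
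\end{remark}

\end{document}
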